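# Gaussian Thermalization with Memory of a Brownian Sphere in a Hard-Sphere Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a heavy impenetrable sphere in a gas of hard spheres, in the Grad limit. Its radius is comparable to the mean free path, and its mass density to that of the gas. The system is coupled to a reservoir whose strength vanishes in the limit. Without any closure assumption, we prove that the velocity of the sphere converges, for arbitrary times, to a Gaussian process whose memory is given by the linearized Boltzmann equation. The velocity distribution then obeys an explicit linear law. This law corrects the nonlinear reduced equation of Bocquet and Piasecki, while confirming their velocity autocorrelation function. We also show that their equation violates the superposition principle, so that it cannot be exact even without the reservoir.

## 1. Introduction

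A heavy particle (B) immersed in a gas reaches thermal equilibrium through a very large number of collisions. When this is slow compared with the relaxation of the gas, its velocity distribution obeys the Fokker-Planck equation

$$\frac{\partial F}{\partial t}=\zeta\,\frac{\partial}{\partial V}\cdot\Big(V+\frac{k_BT}{M}\frac{\partial}{\partial V}\Big)F. \tag{1}$$

This has been proved for an ideal gas [1,2], and for a gas of hard discs when B is much smaller than the mean free path [3]. In these limits recollisions leave no trace.

When B and the gas have comparable mass densities, the flow created by B lasts as long as its velocity does. Fluctuating hydrodynamics then suggests a retarded friction and a Gaussian random force [4]. Bocquet and Piasecki [5] (BP) studied this situation within the kinetic theory of flows [6]. Taking the molecular mass and $k_BT$ equal to one, their regime is

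$$\text{molecular diameter }\epsilon\to0,\qquad \text{activity }\mu=\epsilon^{-2},\qquad M=\kappa\mu, \tag{2}$$

with $\kappa$ and the radius of B fixed. They assumed that two molecules are independent once the state of B is given. A formal expansion then led to a closed equation for $F$, retarded and nonlinear. They left open whether it becomes exact in the limit.

The rigorous theory of dilute gases has since reached long times, for the Boltzmann equation [7] and for its fluctuations [8,9]. Fluctuations in stochastic models were treated earlier [10]. These works contain no macroscopic body, and the hard-sphere proofs rely on each molecule having a limited collision history. In the regime (2), B is struck about $\epsilon^{-2}$ times per mean free time and moves by about one molecular diameter. It therefore links the histories of all the molecules which touch it. To our knowledge, no limit theorem has been published for this regime.

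We shall avoid collision histories altogether. Following an idea used for the Euler limit [11], we couple the mechanical system to a reservoir of strength $\gamma$, with

$$\gamma\to0,\qquad \gamma\ge\epsilon^{1/200}. \tag{3}$$

All collisions remain exact elastic collisions of hard spheres, and the reservoir is absent from the limiting equations. Our results are as follows.

(i) Two molecules which have just collided have additive effects on the future motion of B. This estimate, eq. (21), replaces the factorization assumption.

(ii) The velocity of B converges to a Gaussian process, with no restriction to short times. An arbitrary initial velocity distribution evolves according to the linear law (28).

(iii) The covariance is the autocorrelation function predicted by BP.

(iv) The BP equation disagrees with (28), already for the kinetic energy. It cannot be the limit of the purely Newtonian dynamics either.

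Convergence at $\gamma=0$ is not proved here.

## 2. Microscopic Dynamics and Kinetic Equations

The system occupies a fixed periodic cube. Particle B has position $X$ and velocity $V=\epsilon U$. Molecule $i$ has state $z_i=(x_i,v_i)$. It touches B when $y_i=x_i-X$ has length $R$, which is less than half the side of the cube. We denote by $\Omega$ the region $|y|>R$.

Let $n$ be the unit normal at contact. The collision rules are

$$\begin{aligned}&v_1'=v_1-In,\quad v_2'=v_2+In, && I=(v_1-v_2)\cdot n,\quad x_1=x_2+\epsilon n,\\ &v'=v-\tfrac{2M}{M+1}In,\quad V'=V+\tfrac{2}{M+1}In, && I=(v-V)\cdot n,\quad y=Rn.\end{aligned} \tag{4}$$

Let $\phi(v)$ be the standard Maxwellian. The reservoir acts at independent Poisson times.

- **(R1)** Each molecule is removed at rate $\gamma$. Insertions are attempted at rate $\gamma\mu\phi(v)dz$, and are rejected in case of overlap.
- **(R2)** Each molecule receives, at rate $\gamma\mu$, a kick $v\to e^{-\epsilon^2}v+(1-e^{-2\epsilon^2})^{1/2}\xi$, with $\xi$ drawn from $\phi$.
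- **(R3)** At rate $\gamma\mu$, $V$ is replaced by the $V'$ of (4), with $v$ drawn from $\phi$ and $n$ uniform.

Thus (R2) and (R3) form a discretized Langevin thermostat with friction of order $\gamma$.

The hard-sphere flow exists almost everywhere [12], and the jumps preserve absolute continuity, so the process $\omega_s$ is well defined. The grand canonical Gibbs measure $P$ is stationary, and the process is invariant under time reversal combined with velocity reversal. Under $P$, $U$ is Gaussian with variance $1/\kappa$ and is independent of the gas.

We write $\omega+z$ and $\omega-i$ for the addition and removal of a molecule. Let $\chi(z|\omega)$ be the indicator that $z$ overlaps nothing in $\omega$. The Gibbs property reads [13]

$$E\sum_i\Psi(\omega-i,z_i)=\mu\,E\int dz\,\phi\,\chi(z|\omega)\,\Psi(\omega,z). \tag{5}$$

We now describe the limiting dynamics. Let $\langle\cdot,\cdot\rangle$ be the scalar product of $L^2(\Omega\times\mathbb R^3,\phi\,dy\,dv)$, and let

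$$Lh(v_1)=\int dn\,dv_2\,\phi(v_2)\,I_+\,(h_1'+h_2'-h_1-h_2).$$

Let $G=-v\cdot\nabla_y+L$, with specular reflection on $|y|=R$. Consider pairs $f=(\alpha,h)$, where $\alpha\in\mathbb R^3$ and $h$ is odd under $(y,v)\to(-y,-v)$, with the norm $\|f\|^2=\kappa|\alpha|^2+\langle h,h\rangle$. Define

$$Qf=h-\alpha\cdot v,\qquad Q^*g=(-\kappa^{-1}\langle v,g\rangle,\,g),\qquad \mathcal A=Q^*GQ. \tag{6}$$

The equation $\dot f=\mathcal Af$ is the linearized Boltzmann equation around a sphere of velocity $\alpha$, together with the conservation of the total momentum $\kappa\alpha+\langle v,h\rangle$. It defines a contraction semigroup (see the Appendix). By cubic symmetry, the first component of $e^{t\mathcal A}(\alpha,0)$ has the form $C(t)\alpha$ with $C(t)$ scalar.

Sections 3 to 5 prove the following statement. *In the limit (2)-(3), for arbitrary times $t_1,\dots,t_p$ and vectors $k_1,\dots,k_p$,*

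$$E\exp\Big(i\sum_mk_m\cdot U(t_m)\Big)\longrightarrow\exp\Big(-\frac1{2\kappa}\sum_{l,m}C(|t_l-t_m|)\,k_l\cdot k_m\Big). \tag{7}$$

## 3. The Influence of a Molecule

By stationarity we may take $0<t_1<\dots<t_p=T$. Put

$$u_s(\omega)=E\Big[\exp\Big(i\sum_{t_m>s}k_m\cdot U(t_m)\Big)\,\Big|\,\omega_s=\omega\Big].$$

Multiplied by the phase $\exp(i\sum_{t_m\le s}k_m\cdot U(t_m))$, the process $u_s(\omega_s)$ is a martingale bounded by one. This phase is common to all the differences below, and we leave it implicit. Define

$$a(s,\omega,z)=\epsilon^{-1}[u_s(\omega+z)-u_s(\omega)],\qquad b(s,\omega,z_1,z_2)=a(s,\omega+z_2,z_1)-a(s,\omega,z_1). \tag{8}$$

Both are bounded by $4/\epsilon$ and vanish for $s\ge T$, and $b$ is symmetric in $z_1,z_2$. Along a trajectory we write $a_i(s)=a(s,\omega_s-i,z_i)$, with $a_i=0$ after the removal of $i$. At a collision, the outgoing value is meant.

We use three measures, with $s\in[0,T]$:

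$$\begin{aligned}d\Pi&=ds\,P(d\omega)\,\chi\,\phi\,dz,\\ d\Gamma_g&=ds\,P(d\omega)\,\chi_1\chi_2\,\phi_1\phi_2\,\mathbf 1_{I>0}\,dx_1\,dn\,dv_1\,dv_2,\\ d\Gamma_B&=ds\,P(d\omega)\,\chi\,\phi\,\mathbf 1_{I>0}\,dS\,dv.\end{aligned}$$

Here $dS$ is the surface element of B. Put $\Gamma=\Gamma_g+\Gamma_B$. By (5) and stationarity, $\mu^{-1}E\int ds\sum_i$ is integration against $\Pi$. Similarly, $\mu^{-1}E\sum_i\sum_{\text{collisions of }i}$ is integration against the flux $I\,d\Gamma$. We call the flux measure of a family of collisions its *mass*. In estimates, $C$ denotes a constant independent of $\epsilon$ and $\gamma$.

The mean quadratic variation of the martingale $u$ is at most one. The removals (R1) contribute $\gamma\int|a|^2d\Pi$. The kicks (R2) contribute $2\gamma\int\bar a\,\mu(1-e^{-\mathcal N/\mu})a\,d\Pi$, where $\mathcal N=-\Delta_v+v\cdot\nabla_v$. For $x\ge0$ and $r\ge1/\mu$ one has $(1-e^{-rx})^2\le2r\mu(1-e^{-x/\mu})$. Hence

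$$\int|a|^2d\Pi\le\frac1\gamma,\qquad \int|(1-e^{-r\mathcal N})a|^2d\Pi\le\frac r\gamma\quad(r\ge\epsilon^2). \tag{9}$$

Now follow one molecule $i$. Between its collisions, $\omega_s-i$ evolves as an autonomous system, except that insertions overlapping $i$ are rejected. These have rate $O(\gamma\mu\epsilon^3)=O(\gamma\epsilon)$. Thus $a_i$ is a martingale between collisions, up to a drift $O(\gamma)$.

At a collision of $i$, $u_s(\omega_s)$ is continuous. The jump $J$ of $a_i$ therefore comes only from the change in the partner's velocity, seen in $\omega_s-i$.

- If the partner is a molecule $k$, then $J=a(s,\omega,z_k')-a(s,\omega,z_k)$, where $\omega$ contains neither molecule. The corresponding marginals of $\Gamma_g$ are bounded by $4\pi\Pi$.
- If the partner is B, then $\epsilon J$ is a jump of $u$ of the type (R3), whose contribution to the quadratic variation is at most one.

We conclude that

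$$\int|J|^2d\Gamma\le C/\gamma. \tag{10}$$

For bounded stopping times $\sigma\le\sigma'$, optional stopping gives

$$|a_i(\sigma)|\le E\Big[\,|a_i(\sigma')|+\sum_{\sigma<c\le\sigma'}|J_c|+C\gamma(\sigma'-\sigma)\ \Big|\ \text{history up to }\sigma\Big], \tag{11}$$

where $c$ runs over the collisions of $i$. The sum will always be estimated by

$$\Big(\sum|J_c|\Big)^2\le\sum I_c\ \sum|J_c|^2/I_c. \tag{12}$$

The last sum is controlled by (10), because the flux is $I\,d\Gamma$.

## 4. Short Time Scales and Additivity after a Collision

We introduce $\ell=|\ln\epsilon|$ and four time scales,

$$\tau_1=\epsilon^{0.70},\qquad\tau_2=\epsilon^{0.68},\qquad\tau_3=\epsilon^{0.36},\qquad\tau_4=\epsilon^{0.34}. \tag{13}$$

A quantity is *negligible* if it is $O(\epsilon^q)$ for every $q$. We write $A\lesssim A'$ when $A\le C\ell^CA'$ up to a negligible term.

**Typical trajectories.** Outside an event of negligible probability, the following hold throughout $[-1,T+1]$.

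(a) All the $|v_i|$ and $|U|$ are at most $\ell$.

(b) The sum of the kicks received by a molecule in any time $t\le1$ has length $\lesssim t^{1/2}+\epsilon$.

(c) Every ball of radius $\ell\tau_2/2$ contains $\lesssim1$ molecules.

(d) For every molecule, $\sum I_c\lesssim1$ over every time interval of length $\tau_2$.

By stationarity, the mean number of events producing a violation of (a) is at most $\epsilon^{-C}e^{-\ell^2/C}$. Property (b) follows from Gaussian and Poisson tail bounds.

For (c) and (d), divide time into windows of length $\tau_2$, and group nearby molecules as in [8]. Mark the positions at the start of a window, and those of the insertions attempted during it. Join two marks closer than $3\ell\tau_2$. By (5) and Cayley's formula, the mean number of connected sets of $k$ marks is at most $C\mu(C\mu\ell^3\tau_2^3)^{k-1}$. Since $\mu\tau_2^3=\epsilon^{0.04}$, groups larger than $\ell$ have negligible probability. This proves (c). Moreover, different groups do not collide during the window.

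Within a group we use virial functions, in the spirit of [14]. Let $w_i$ be $v_i$ minus the kicks received in the window, and let hats denote unit vectors. Put

$$M_1=\sum_iw_i\cdot\hat y_i,\qquad M_2=\sum_{i<j}(w_i-w_j)\cdot\hat x_{ij},\qquad x_{ij}=x_i-x_j.$$

The first function is needed only if the group touches B. Both are $\lesssim1$, as is their total change through insertions and removals.

If $\dot x=w+\delta$ with $w$ constant, then $\frac d{dt}(w\cdot\hat x)\ge-|\delta|^2/(4|x|)$. Here $|\delta|^2\lesssim\tau_2$ and $|x|\ge\epsilon$. Free motion therefore lowers $M_1$ and $M_2$ by $\lesssim\tau_2^2/\epsilon\le1$.

Since $\hat x$ is the gradient of a convex function, a gas collision does not lower $M_1$, and it raises $M_2$ by at least $2I$. A collision with B raises $M_1$ by at least $I$, and changes $M_2$ by $\lesssim I$. Thus $M_1$ bounds $\sum I$ over the collisions with B, and $M_2$ then bounds it over the gas collisions. This proves (d).

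An event of negligible probability also carries negligible mass. To see this, fix a large $q$. Outside a set of $\Gamma$-measure $O(\epsilon^q)$, all other gaps at a collision exceed $\epsilon^{2q}$, all speeds are below $1/\epsilon$, and the reservoir does not act during the next $\epsilon^{3q}$. No collision occurs during that time, so a trajectory contains at most $C\epsilon^{-3q}$ such collisions. The claim follows. It holds for $\Gamma$ itself too, because $\Gamma(I<\delta)\le C\delta$.

We may therefore stop (11) at the first violation of (a)-(d), and use the bound $4/\epsilon$ there. This is understood from now on.

**Short flights.** Let $\epsilon\le t\le\tau_4$. Consider the gas collisions after which one of the two molecules collides again, or is removed, within a time $t$. We claim that

$$\Gamma_g(\text{such collisions})\lesssim t. \tag{14}$$

By time reversal, the same then holds for a collision or an insertion in the preceding time $t$.

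Drop the factors $\chi$ from $\Gamma_g$. Let $\omega$ evolve by itself, and let the two molecules fly independently with their own kicks. This is the true motion until the first contact, removal, or insertion attempt overlapping one of them.

Given the two paths, a contact with a molecule of $\omega$ requires one of two events. Either a molecule lies within $3\epsilon$ of a path at a multiple of the time $\epsilon/\ell$, or an insertion is attempted that close. Since $\omega$ stays in equilibrium, this has probability $\lesssim\mu\epsilon^3t/\epsilon=t$. A contact with B requires $x_1$ to lie at a distance $\lesssim t$ from its surface. Removals have probability $O(t)$.

It remains to treat a mutual recollision at a time $r\le t$. Let $w$ be the initial relative velocity, and $\delta$ the relative displacement due to the kicks, so that $|\delta|\lesssim r(r^{1/2}+\epsilon)$. Contact implies

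$$2\epsilon Ir+|w|^2r^2\le2\epsilon|\delta|+|\delta|^2.$$

If $|\delta|\ge\epsilon$, then $|w|\lesssim t^{1/2}$, a set of measure $\lesssim t^{3/2}$. Otherwise $I\lesssim r^{1/2}+\epsilon$ and $|w|^2r\lesssim\epsilon(r^{1/2}+\epsilon)$. Then $I\lesssim\epsilon$ if $r\le\epsilon^2$, and $I|w|^2\lesssim\epsilon$ if $r>\epsilon^2$. Both sets have measure $\lesssim\epsilon$, which proves (14).

**Three bounds on the influence.** Apply (11) with $\sigma'=s+\tau_4$, together with Doob's inequality. By (d), the factor $\sum I_c$ in (12) is $\lesssim\tau_4/\tau_2$. Stationarity, (9) and (10) give

$$\int d\Pi\ E\sup_{s\le r\le s+\tau_4}|a_i(r)|^2\lesssim\frac1\gamma\Big(1+\frac{\tau_4^2}{\tau_2}\Big)\lesssim\frac1\gamma. \tag{15}$$

Next, start (11) at a collision $c$, square it, and average $\sigma'$ over $[c,c+\tau_4]$. Multiply by $I_c$ and sum over $c$. By (d), each later time or collision is counted with total weight $\lesssim\tau_4/\tau_2$. Thus

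$$\int|a_i|^2I^2d\Gamma\lesssim\frac1\gamma\Big(\frac1{\tau_2}+\frac{\tau_4^2}{\tau_2^2}\Big)\lesssim\frac1{\gamma\tau_2}. \tag{16}$$

Finally, let $D$ be the set of states $(\omega,z)$ obeying (a) and (c) in which $z$ is aimed at a neighbour. By this we mean that $|x-x_k+t(v-v_k)|\le2\epsilon$ for some molecule $k$ and some $t\in[\tau_1,2\tau_1]$.

For fixed $(\omega,x)$ there are $\lesssim1$ possible neighbours. Each confines $v$ to a tube of radius $2\epsilon/\tau_1$. The velocity section of $D$ thus has volume $\lesssim\epsilon^{0.6}$. For $r\le2$, the transition density of $e^{-2r\mathcal N}$ is at most $Cr^{-3/2}$. Hence $\mathbf 1_De^{-r\mathcal N}$ has Hilbert-Schmidt norm $\lesssim\epsilon^{0.3}r^{-3/4}$ on $L^2(\phi\,dv)$.

Put $r_j=2^j\epsilon^{0.4}$, choose $m$ with $1\le r_m<2$, and write

$$a=(1-e^{-r_0\mathcal N})a+\sum_{j<m}e^{-r_j\mathcal N}(1-e^{-r_j\mathcal N})a+e^{-r_m\mathcal N}a.$$

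Then (9) yields

$$\int_D|a|^2d\Pi\lesssim\frac1\gamma\Big(r_0^{1/2}+\epsilon^{0.3}r_0^{-1/4}\Big)^2\lesssim\frac{\epsilon^{0.4}}\gamma. \tag{17}$$

**Rare collisions.** Let $\mathcal R$ be a family of pairs (collision, molecule) of mass $\lesssim\tau_3$, with membership known at the collision time. Suppose that each member is either a gas collision, or the molecule's first collision with B after a gas collision. We show that

$$\int_{\mathcal R}|a_i|\,I\,d\Gamma\lesssim\epsilon^{0.01}\gamma^{-1/2}. \tag{18}$$

Apply (11) from each member, up to the first of three times:

1. the end of an independent delay, uniform on $[0,\tau_4]$;
2. the ring of an auxiliary clock, which runs at rate $\ell^2/\tau_1$ while the molecule is in $D$;
3. the next gas collision of the molecule.

Each piece of a trajectory is used at most twice. In case 1 the stopped measure is bounded by $2\Pi/\tau_4$. In case 2 it is $\lesssim\mathbf 1_D\Pi/\tau_1$. Both measures have total weight $\lesssim\tau_3$.

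In case 3, suppose that both partners were present, and had no collision, during the preceding time $2\tau_1$. The kicks displace them by $\lesssim\tau_1^{3/2}\ll\epsilon$. The molecule has then spent a time $\tau_1$ in $D$, and the clock fails to ring with the negligible probability $e^{-\ell^2}$ at most. The remaining collisions have $\Gamma$-measure $\lesssim\tau_1$ by (14), and we apply (16) to them.

The Cauchy-Schwarz inequality now bounds the left side of (18), up to logarithms, by

$$\gamma^{-1/2}\Big[\Big(\frac{\tau_3}{\tau_4}\Big)^{1/2}+\Big(\frac{\tau_3\,\epsilon^{0.4}}{\tau_1}\Big)^{1/2}+\Big(\frac{\tau_1}{\tau_2}\Big)^{1/2}+\Big(\frac{\tau_3\tau_4}{\tau_2}\Big)^{1/2}\Big]+\tau_3. \tag{19}$$

The first three terms correspond to the three cases, the fourth to the jumps $J$, and the last to the drift. With (13), this is (18).

**Additivity.** Let molecules $i,j$ collide at time $c$. As in Section 3, their second difference $b$ is a martingale up to a drift $O(\gamma)$, until one of them collides again. It vanishes after a removal. Take an independent $\theta$, uniform on $[\tau_3,2\tau_3]$, and stop $b$ at the first of the following events. The drift contributes $O(\tau_3)$ to $\int|b|\,I\,d\Gamma_g$.

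*An insertion attempt overlaps $i$ or $j$.* This has probability $O(\epsilon\tau_3)$, so it contributes $O(\tau_3)$.

*One molecule, say $i$, collides.* These new collisions form a family $\mathcal R$ as above, by (14). Just before the collision,

$$b=(a_i-J)-a_i^{\circ},$$

where $a_i^\circ$ is the influence of $i$ in the system deprived of $j$. The first term is bounded by (18), and $J$ contributes $\lesssim(\tau_3/\gamma)^{1/2}$ by (10). The system deprived of $j$ starts from a measure $\lesssim\Pi$ and has so far evolved autonomously. By (15), $a_i^\circ$ also contributes $\lesssim(\tau_3/\gamma)^{1/2}$.

*The time $c+\theta$ is reached.* Use $I\lesssim1$, and drop the restrictions on $j$ from $\Gamma_g$. The path of $j$ then starts with a Maxwellian velocity, and is independent of the system deprived of $j$.

Condition on the kick times and on the final velocity of $j$. By reversibility of (R2), its displacement is Gaussian. Outside a negligible event, there are of order $\gamma\mu\tau_3$ kicks in each half of the flight. Each kick in the second half adds at least $\epsilon^2\tau_3^2/C$ to the variance. The law of $z_j(c+\theta)$ is therefore bounded by $C(\gamma\tau_3^3)^{-3/2}\phi\,dz$.

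In the system deprived of $j$, inserting a molecule $z$ makes $a_i^\circ$ jump by exactly $b(z_i,z)$. The quadratic variation of $a_i^\circ$ is controlled by (15). Integrating up to the first collision of $i$, and for a time $2\tau_3$ at most, we get

$$\gamma\mu\int d\Pi\ E\int dr\int dz\,\phi\chi\,|b(z_i,z)|^2\lesssim\frac1\gamma. \tag{20}$$

The square of the contribution of this last case is thus

$$\lesssim\frac1{\tau_3}\,(\gamma\tau_3^3)^{-3/2}\,\frac1{\gamma^2\mu}=\epsilon^{0.02}\gamma^{-7/2}.$$

Collecting the three cases, we arrive at

$$\boxed{\ \int|b|\,I\,d\Gamma_g\lesssim\epsilon^{0.01}\gamma^{-7/4}\le\epsilon^{1/800}.\ } \tag{21}$$

The estimate concerns outgoing pairs only, which is how irreversibility enters.

## 5. Expansion of the Collision Terms and the Reduced Law

For $f=(\alpha,h)$ and $g=Qf$, define

$$Y(f)=\kappa\,\alpha\cdot U+\epsilon\sum_ih(y_i,v_i),\qquad\Phi=e^{iY(f)},\qquad W_s(f)=E[\Phi\,u_s]. \tag{22}$$

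Thus $Y(f)$ is $\epsilon\sum_ig(y_i,v_i)$ plus a multiple of the total momentum. We first take $g$ smooth, compactly supported and specular, and let $f$ depend piecewise linearly on time. We compute the change of $W_s$ between two consecutive times $t_m$. Errors are understood after integration in time. The static estimates (A.1)-(A.3) are proved in the Appendix.

**Reservoir.** By detailed balance, its contribution is half the mean rate of the product of the jumps of $u$ and $\Phi$. In (R1) and (R3), $\Phi$ makes jumps of order $\epsilon$ at a total rate of order $\gamma\mu$. In (R2) it makes jumps of order $\epsilon^2$ at a total rate of order $\gamma\mu^2$. By Cauchy-Schwarz, the contribution is $O(\gamma^{1/2})$.

**Free motion and collisions with B.** Free motion gives

$$iE\Big[\Phi u\Big(\epsilon\sum_iv_i\cdot\nabla g-U\cdot\epsilon^2\sum_i\nabla g\Big)\Big],$$

and $\epsilon^2\sum_i\nabla g\to\int\phi\nabla g$ by (A.1).

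Put $v_n=v\cdot n$. By (4) and the specular condition, a collision with B changes $Y$ by $2\epsilon^2(U\cdot n)\,\partial g/\partial v_n$. The remainder is $O(\epsilon^3)$ times a polynomial in the velocities. These collisions have intensity $\mu I\,d\Gamma_B$, and (16) allows us to replace $u(\omega+z)$ by $u(\omega)$.

The total coefficient of $iE[\Phi u\,U]$ is therefore

$$-\int\phi\nabla g+2\int dS\,n\int_{v_n>0}dv\,\phi\,v_n\frac{\partial g}{\partial v_n}=\int dS\,n\int dv\,\phi\,v_n^2\,g=-\langle v,v\cdot\nabla g\rangle.$$

We have integrated by parts, using that $g$ is even in $v_n$ on the surface. Together, these terms equal $iE[\Phi u\,Y(Q^*v\cdot\nabla g)]+o(1)$.

**Gas collisions.** Their contribution is exactly

$$\frac\mu2\int I\,d\Gamma_g\ \Phi(\omega)\Big[e^{i\epsilon(h_1+h_2)}-e^{i\epsilon(h_1'+h_2')}\Big]\big[u(\omega)+\epsilon a_1+\epsilon a_2+\epsilon b\big], \tag{23}$$

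where now $a_k=a(s,\omega,z_k)$. The first bracket is $O(\epsilon)$, so the term with $b$ vanishes by (21).

For the term with $u(\omega)$, put $m(y)=\int\phi\,e^{i\epsilon h}dv$ and $j(y)=\int\phi\,v\,e^{i\epsilon h}dv$. The velocity integral is

$$n\cdot[j(y_1)m(y_2)-m(y_1)j(y_2)]=i\epsilon^2\int dv\,\phi\,v_n\,n\cdot\nabla g+O(\epsilon^3).$$

The limit of this term is proportional to $\int\phi\,v\cdot\nabla g$, which is zero because $g$ is odd.

In the terms with $a_1$ and $a_2$, which are equal, we expand the exponentials. We also set $y_2=y_1$ and $\chi_2=1$. By (9), the error is $O((\epsilon/\gamma)^{1/2})$. The result is $-i\int\Phi\,a\,Lg\,d\Pi$. On the other hand, (5) and (A.2) give

$$\begin{aligned}E\Big[\Phi u\,\epsilon\sum_iLg\Big]&=\epsilon\mu\,E\int dz\,\phi\chi\,(Lg)\,\Phi\,e^{i\epsilon h}(u+\epsilon a)\\&=i\langle Lg,h\rangle W_s+E\int dz\,\phi\chi\,\Phi\,a\,Lg+o(1).\end{aligned} \tag{24}$$

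Momentum conservation gives $Q^*Lg=(0,Lg)$ and $\langle Lg,h\rangle=\langle f,\mathcal Af\rangle$. The gas collisions thus contribute $-iE[\Phi u\,Y(Q^*Lg)]-\langle f,\mathcal Af\rangle W_s$.

**The limit.** Adding all the terms, we obtain

$$W_t(f_t)-W_s(f_s)=\int_s^tdr\,\Big\{iE\big[\Phi u\,Y(\dot f-\mathcal Af)\big]-\langle f,\mathcal Af\rangle W_r(f_r)\Big\}+o(1). \tag{25}$$

Our test functions form a core for $\mathcal A$. An orbit $f_r=e^{(r-s)\mathcal A}f_s$ lying in the domain of $\mathcal A$ can therefore be approximated in graph norm by admissible paths, with $\int\|\dot f-\mathcal Af\|dr$ arbitrarily small. Also, $E|Y(f)|\le C\|f\|$ uniformly in $\epsilon$. Along the orbit, $\langle f,\mathcal Af\rangle=\frac12\,d\|f\|^2/dr$. Hence (25) and Gronwall's lemma give

$$e^{\|f_t\|^2/2}\,W_t(f_t)-e^{\|f_s\|^2/2}\,W_s(f_s)\longrightarrow0. \tag{26}$$

By density, this holds for every $f_s$.

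The left side of (7) is $W_0(0)$. At each time $t_m$ we have $W_{t_m-}(f)=W_{t_m}(f+e_m)$, where $e_m=(k_m/\kappa,0)$. At time $T$, $e^{\|f\|^2/2}W_T(f)\to1$ by (A.3). Applying (26) on the successive intervals, we find

$$W_0(0)\to\prod_m\exp\Big(-\frac12\|e_m\|^2-\sum_{l<m}\langle e_m,e^{(t_m-t_l)\mathcal A}e_l\rangle\Big). \tag{27}$$

This proves (7).

Suppose now, as BP do, that $U$ starts with a probability density $F_0$, the gas being in conditional equilibrium. This state has an integrable density with respect to $P$, which depends on $U(0)$ only. Approximate it by bounded continuous functions and use (7) with two times. The distribution of $U(t)$ then converges weakly to the distribution with Fourier transform

$$\boxed{\ \hat F(k,t)=\hat F_0\big(C(t)k\big)\,\exp\Big(-\frac{1-C(t)^2}{2\kappa}\,k^2\Big).\ } \tag{28}$$

Wherever $C$ is differentiable and $0<|C|<1$, this distribution satisfies

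$$\frac{\partial F}{\partial t}=-\frac{\dot C(t)}{C(t)}\,\frac\partial{\partial U}\cdot\Big(U+\frac1\kappa\frac\partial{\partial U}\Big)F. \tag{29}$$

Adelman [15] obtained an equation of the form (29) from a postulated Gaussian Langevin equation. Here both the Gaussian property and the function $C$ follow from the particle dynamics.

## 6. Velocity Autocorrelation and Friction

Let $e$ be a unit vector and let $\lambda>0$. The function $\Psi=e\cdot v-\lambda(\lambda-G)^{-1}(e\cdot v)$ solves

$$(\lambda+v\cdot\nabla-L)\Psi=0,\qquad\Psi-e\cdot v\ \text{ specular}.$$

It is the response of the gas to an imposed motion of the sphere. Write out $(\lambda-\mathcal A)f=(e,0)$ with the help of (6). One finds $f=\tilde C(\lambda)\,(e,\Psi)$, where the Laplace transform of $C$ is

$$\tilde C(\lambda)=\frac1{\lambda+\tilde\zeta(\lambda)},\qquad\tilde\zeta(\lambda)=\frac\lambda\kappa\langle e\cdot v,\Psi\rangle. \tag{30}$$

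The operator $G$ is dissipative, and $e\cdot v$, not being specular, is not in its kernel. Consequently

$$0<\tilde\zeta(\lambda)\le\lambda|\Omega|/\kappa. \tag{31}$$

Green's formula turns $\lambda\langle e\cdot v,\Psi\rangle$ into $\int dS\int dv\,\phi\,(e\cdot v)\,v_n\Psi$. The outgoing value of $\Psi$ exceeds the incoming one by $2(e\cdot n)v_n$. Therefore

$$\tilde\zeta(\lambda)=\zeta_B+\frac2\kappa\int dS\,(e\cdot n)\int_{v_n<0}dv\,\phi\,v_n^2\,\Psi,\qquad\zeta_B=\frac{8\sqrt{2\pi}}{3\kappa}R^2. \tag{32}$$

These are the instantaneous friction and the recollision term of [5,6]. The autocorrelation function of BP is thus exact in the limit (2)-(3).

## 7. Comparison with the Factorized Equation

We now measure $U$ in units of $\kappa^{-1/2}$. Following BP, write $\zeta(t)=\zeta_B\delta(t)+K(t)$, so that $\dot C=-\zeta_BC-K*C$. Their reduced equation, eq. (65) of the preprint with the signs of its eqs. (47) and (58), is

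$$\begin{aligned}\partial_tF&=-\mathcal L_BF,\qquad\mathcal L_B=\partial_U\cdot[\mathcal F-\zeta_B(\partial_U+U)],\\ \mathcal FF&=-\int_0^tds\,K(t-s)\,\mathcal U(t,s)\,(\partial_U+U)F(s).\end{aligned} \tag{33}$$

Here $\mathcal F(U,t)$ is a self-consistent force, and $\mathcal U$ is the propagator of $\partial_t+\mathcal L_B$.

A displaced Maxwellian $\phi(U-C(t)m)$ solves (33), with $\mathcal F=-(K*C)m$. Average it over a centred Gaussian vector $m$ of variance $\delta$. The result is a centred Gaussian of variance $\Theta=1+\delta C^2$, in agreement with (28). We show that, for small $\delta>0$, this average does not solve (33).

Suppose that it does. By isotropy, the first equation gives $\mathcal F=-\beta(t)U$, with $\beta\Theta=\delta\,C\,(K*C)$. Under $\mathcal U$, first moments decay at the rate $\zeta_B+\beta$. Take the first moment of the second equation, divide by $\delta$, and let $\delta\to0$. This gives

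$$C(t)\,(K*C)(t)=\int_0^tds\,K(t-s)\,e^{-\zeta_B(t-s)}\,C(s)^2. \tag{34}$$

The Laplace transform of $C^2$ would then be $[\lambda+2\tilde\zeta(\lambda+\zeta_B)]^{-1}$. By (31), $C$ would be square integrable. But (30) and (31) give $\lambda\tilde C(\lambda)\ge\kappa/(\kappa+|\Omega|)$ for all $\lambda>0$, which excludes this. Thus (33) and (28) disagree on the relaxation of the kinetic energy.

The disagreement is not an effect of the finite box, since (34) fails for every locally bounded kernel $K\not\equiv0$. Put $w=Ce^{\zeta_Bt}=1+q$ and $k=Ke^{\zeta_Bt}$. Then $\dot w=-k*w$, so that $q=O(t^2)$, and (34) reads $k*w^2=-w\dot w$. Convolution with $w$ and an integration by parts give $\dot w*w^2=w^2-w$. Integrating once more,

$$S(t):=\int_0^tq^2\,ds=\big(q*(2q+q^2)\big)(t).$$

Split the convolution at $t/2$. The Cauchy-Schwarz inequality gives

$$S(t)\le4\Big(2+\sup_{[0,t]}|q|\Big)^2S(t/2). \tag{35}$$

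For small $t$ the factor is below $20$, whereas $S(2^{-j}t)=O(32^{-j})$. Iteration shows that $S$ vanishes near zero. By (35) it then vanishes everywhere, so $K\equiv0$.

Equation (33) therefore violates the superposition principle. The Liouville evolution is linear in $F_0$, and so is any limit of it. Hence (33) cannot determine the limiting evolution for all initial data, even at $\gamma=0$.

The origin of the discrepancy can be seen in eq. (50) of [5], where the factorization is used at order $\epsilon^2$. Each molecule is correlated with the initial velocity of B at order $\epsilon$. This correlates pairs of molecules at order $\epsilon^2$, and fixing the present velocity of B does not in general remove that correlation.

## 8. Conclusions

We have derived the motion of an impenetrable Brownian sphere at finite mass density ratio and finite Knudsen number, for hard spheres with a vanishing coupling to a reservoir. The limit is the Gaussian process (7), and thermalization follows the linear law (28). The mean velocity relaxes as $C(t)$, as BP found. The excess kinetic energy relaxes as $C(t)^2$, which their equation does not reproduce.

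The proof rests on the additivity (21). The reservoir is essential to it: although macroscopically invisible, the kicks displace a molecule by many diameters during a free flight. We expect (7) to hold at $\gamma=0$, but in that case we have established only the negative result of Section 7. Infinite volume, several suspended spheres, and the much longer Smoluchowski time scale also lie outside the present analysis.

## Appendix

**The generator.** Write $L=-\nu(|v|)+L_1$, where $\nu$ is the collision frequency. For hard spheres, $L\le0$ and $L_1$ is bounded on $L^2(\phi\,dv)$ [16]. Let $\mathcal C$ be the space of smooth, compactly supported, specular functions on $\bar\Omega\times\mathbb R^3$. Both $G_0=-v\cdot\nabla-\nu$ and $G$ are dissipative on $\mathcal C$.

Let $S_r$ denote transport along the billiard flow, damped by $e^{-\nu r}$. The phase points which are at rest, or which graze the sphere before time $t$, form a closed null set. If $g$ is smooth and compactly supported away from this set and from the boundary, then $S_rg\in\mathcal C$ for $r\le t$. Moreover

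$$(1-\bar G_0)\int_0^te^{-r}S_rg\,dr=g-e^{-t}S_tg.$$

The range of $1-\bar G_0$ is therefore dense. By the Lumer-Phillips theorem and bounded perturbation, the closure of $G$ generates a contraction semigroup, with core $\mathcal C$. It preserves odd functions. Since $\nu$ commutes with the billiard flow, $\nu g$ and $v\cdot\nabla g$ are both square integrable on its domain. This justifies Green's formula in Section 6.

The operator $\mathcal A=Q^*GQ$ is dissipative, and $N=QQ^*\ge1$ is bounded. Given $f_0$, solve $(N^{-1}-G)g=N^{-1}Qf_0$ and put $f=f_0+Q^*Gg$. Then $Qf=g$ and $(1-\mathcal A)f=f_0$. Hence $\mathcal A$ generates a contraction semigroup. Since $Q$ has a bounded right inverse, $\{f:Qf\in\mathcal C\}$ is a core.

**Static estimates.** For a real function $\psi(y,v)$, put $\xi(\psi)=\epsilon\sum_i\psi(y_i,v_i)$ and $\rho(\psi)=\epsilon\mu\int dz\,\phi\chi\psi$. Applying (5) twice gives

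$$E|\xi-\rho|^2=E\int\phi\chi\psi^2+\mu E\iint_{|x-x'|<\epsilon}\phi\phi'\chi\chi'\psi\psi'\le C\langle\psi,\psi\rangle. \tag{A.1}$$

Since $E(1-\chi)\le C\mu\epsilon^3=C\epsilon$ on $\Omega$, this implies the law of large numbers $\epsilon^2\sum_i\psi\to\int\phi\psi$ in $L^2(P)$.

For odd $\psi$, put $\bar\psi=\int\phi\psi\,dv$. Then $\rho=-\epsilon^{-1}\int_\Omega(1-\chi)\bar\psi\,dy$, so $E|\rho|\le C\|\psi\|$. Replacing $1-\chi$ by the number of molecules within distance $\epsilon$ produces a mean error $O(\epsilon^2)$. For continuous, compactly supported $\bar\psi$ we thus have $\rho=-\frac{4\pi}3\epsilon^2\sum_i\bar\psi(y_i)+o(1)$, which tends to zero. By density, for every odd $\psi$,

$$E|\rho(\psi)|\to0,\qquad E|\xi(\psi)|\le C\|\psi\|. \tag{A.2}$$

Finally, for bounded odd $\psi$, (5) and (A.2) give $E[\xi e^{i\theta\xi}]=i\theta\|\psi\|^2E\,e^{i\theta\xi}+o(1)$, uniformly for $0\le\theta\le1$. Integrate this differential equation, extend by density, and use the independence of $U$. The result is

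$$E\,e^{iY(f)}\to e^{-\|f\|^2/2}. \tag{A.3}$$
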